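\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LG}{\mathcal{L}}
\newcommand{\Lk}{\mathrm{L}}
\newcommand{\s}{\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{$J$-braid groups, torus necklaces and parallel lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Haladjian's theorem identifying generalised $J$-braid groups with the link groups of torus necklaces, with the generators going to meridians. Both groups are the semidirect product of a free group on a basis indexed by $\Z$ with $\Z^2$, which acts by shifting indices. For the $J$-braid group this is a change of basis. For the link group it is seen by unrolling the torus, which turns the torus link into a row of parallel lines. The isomorphisms with circular groups then follow in a few lines.
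\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relation $aba=bab$ defines both the braid group on three strands and the group of the trefoil knot, and in the second reading $a$ and $b$ are meridians. Other torus knot groups occur among the braid groups of rank two complex reflection groups, computed by Bannai in \cite{Bannai}. Gobet showed in \cite{Gobet} that imposing a finite order on the meridians of a torus knot group produces one of the \textit{$J$-groups} of Achar and Aubert \cite{AA}, which are possibly infinite analogues of these reflection groups.

Haladjian considered the larger family of \textit{$J$-reflection groups}, which contains every irreducible complex reflection group of rank two. To each member $W$ he attached a \textit{$J$-braid group} $\B_J(W)$, given by an explicit presentation. He then found the matching links. They are the \textit{torus necklaces}, each made of a torus link and none, one or both of the two cores of the torus. The purpose of this note is to give a simpler proof of his result \cite[Theorems 1.6 and 4.7]{Hal}, including its extension to parameters that are not coprime \cite[Section 5.1]{Hal}.

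\begin{theorem}[Theorem \ref{Main}]\label{IntroMain}
For every generalised $J$-reflection group $W$, the group $\B_J(W)$ is isomorphic to the link group of a torus necklace, by an isomorphism that maps the set of conjugates of the generators onto the set of meridians.
\end{theorem}

The proof in \cite{Hal} writes the necklace as a closed braid. Five lemmas and a proposition compute the Artin action of this braid and of a half twist, and the resulting presentation is then rewritten into the required one. We do not compute any braid action. We show that, when both cores are present, each of the two groups is
\begin{equation}\label{Gamma}
\Gamma(n,m)=\bigl\langle\, \delta,\ z,\ \mu_i\ (i\in\Z)\ \bigm|\ \delta z=z\delta,\ \ \delta\mu_i\delta^{-1}=\mu_{i+n},\ \ z^{-1}\mu_iz=\mu_{i+m}\,\bigr\rangle .
\end{equation}
The reason is that the complement of the two cores is a thickened torus. In its universal cover the $(n,m)$-torus link becomes a row of parallel lines, and the two basic deck translations move the row by $n$ and by $m$ places. Covering spaces and van Kampen's theorem are the only tools.

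The same description gives the second theorem of \cite{Hal}. Its original proof \cite[Section 5.2]{Hal} constructs a central element by a word count and then checks two pairs of explicit inverse morphisms.

\begin{theorem}[Theorem \ref{Circular}]\label{IntroCircular}
Every torus necklace group is isomorphic to a circular group, and conversely.
\end{theorem}

As in \cite{Hal}, the classification of Burde and Murasugi \cite{BM} turns this into a statement about all links.

\begin{corollary}[Corollary \ref{Garside}]
For a link group, having non-trivial center, being circular and being Garside are equivalent.
\end{corollary}

Several ingredients have precedents. The idea of indexing meridians by $\Z$ is taken from Oka \cite{Oka} (see also \cite[Section 2]{EO}). By the Zariski--van Kampen method, he obtained for the group of the curve $u^m=v^n$ a presentation which is \eqref{Gamma} with the extra relations $z=1$ and $\delta=\mu_n\cdots\mu_1$. Shift relations for the elements $X_i=\mu_i^{-1}\delta$ appear in \cite[Section 5.2]{Hal}, where they are used to find a small generating set. Cutting along the torus is the classical way to compute a torus knot group. Other presentations are known for torus links \cite{RZ} and for torus knots and links with their cores \cite{BenAribi,AK}; they predate $J$-braid groups and leave the comparison with them to be done. Finally, Theorem \ref{Circular}(i) goes back to \cite{BM}, and a counterpart of parts (ii) and (iii) for projective plane curves is part of the main theorem of \cite{CE}. Our contribution is to read the whole of \eqref{Gamma} off the $\Z^2$-cover, and to observe that it is the defining presentation of the $J$-braid group in another basis. No result of \cite{Hal} is used.

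\section{\texorpdfstring{Definition of $J$-braid groups}{Definition of J-braid groups}}

Throughout, $n,m\in\N^*$ are arbitrary, $[n]=\{1,\dots,n\}$, and $m=qn+r$ with $0\leq r\leq n-1$.

Let $k,b,c\in\N^*$ with $k,bn,cm\geq2$. The \textbf{generalised $J$-reflection group} $W_b^c(k,bn,cm)$ is the normal closure of $\{g_1,g_2^n,g_3^m\}$ in
\[
\langle\, g_1,g_2,g_3\mid g_1^k=g_2^{bn}=g_3^{cm}=1,\ g_1g_2g_3=g_2g_3g_1=g_3g_1g_2\,\rangle .
\]
The word ``generalised'' is dropped when $n$ and $m$ are coprime.

\begin{definition}[{\cite[Definition 2.12 and Section 5.1]{Hal}}]\label{DefB}
The group $\B_*^*(n,m)$ has generators $x_1,\dots,x_n,y,z$ and, with $\delta=x_1\cdots x_ny$, relations
\begin{subequations}\label{Pres}
\begin{align}
\delta z&=z\delta,\label{Pres1}\\
x_{i+1}\cdots x_nyz\delta^{q-1}x_1\cdots x_{i+r}&=x_i\cdots x_nyz\delta^{q-1}x_1\cdots x_{i+r-1},\label{Pres2}\\
x_{i+1}\cdots x_nyz\delta^{q}x_1\cdots x_{i+r-n}&=x_i\cdots x_nyz\delta^{q}x_1\cdots x_{i+r-n-1},\label{Pres3}
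\end{align}
\end{subequations}
where $1\leq i\leq n-r$ in \eqref{Pres2} and $n-r<i\leq n$ in \eqref{Pres3}. Setting $z=1$, $y=1$ or $y=z=1$, and discarding these generators, gives the groups $\B_*(n,m)$, $\B^*(n,m)$ and $\B(n,m)$ respectively.

For $W=W_b^c(k,bn,cm)$, the \textbf{$J$-braid group} $\B_J(W)$ is the one of these four groups in which $y$ is kept exactly when $b\geq2$ and $z$ exactly when $c\geq2$. A \textbf{braid reflection} is a conjugate of a non-trivial power of a generator.
\end{definition}

\section{Torus necklaces}

\subsection{The links and their meridians}

We work in $S^3=\{(u,v)\in\C^2: |u|^2+|v|^2=2\}$.

\begin{definition}
The $(n,m)$-torus link is $\Lk(n,m)=\{u^m=v^n\}\subset S^3$. It lies on the torus $|u|=|v|=1$, whose internal and external cores are the circles $C_*=\{v=0\}$ and $C^*=\{u=0\}$. The \textbf{torus necklaces} are $\Lk(n,m)$ and
\begin{gather*}
\Lk_*(n,m)=\Lk(n,m)\cup C_*,\qquad \Lk^*(n,m)=\Lk(n,m)\cup C^*,\\
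\Lk_*^*(n,m)=\Lk(n,m)\cup C_*\cup C^*.
\end{gather*}
The fundamental groups of their complements in $S^3$ (equivalently, in $\R^3$) are written $\LG(n,m)$, $\LG_*(n,m)$, $\LG^*(n,m)$ and $\LG_*^*(n,m)$.
\end{definition}

Paths are composed from left to right. A \textbf{meridian} of a component is an element of the link group freely homotopic to a small circle around that component. The circle is oriented so that the defining function ($u$, $v$ or $v^n-u^m$) turns counterclockwise along it. The meridians of one component form a conjugacy class. By van Kampen's theorem, deleting a component from a link replaces the link group by its quotient by the normal closure of a meridian of that component. The quotient map sends the meridians of each remaining component onto its meridians in the smaller link.

\begin{remark}
Besides this geometric description, \cite{Hal} describes $\Lk_*^*(n,m)$ as the closure of
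\[
(\s_{n+1}\cdots\s_1)(\s_1\cdots\s_{n+1})(\s_1\cdots\s_{n-1}\s_n^2)^m .
\]
We recall why the two agree. The coordinates $(\arg u,v)$ identify $S^3\setminus C^*$ with the product of a circle and an open disc. As $\arg u$ makes one turn, $C_*$ stays at the center of the disc, while the $n$ points of $\Lk(n,m)$ advance by $m$ places along a circle around it. Bunch these points together on their circle and number the center last. An advance by one place then sends the first point past the other $n-1$, around the center and into the $n$-th position, which is the braid $\s_1\cdots\s_{n-1}\s_n^2$. So $\Lk_*(n,m)$ is the closure of the $m$-th power of this braid, with axis $C^*$. Adding its axis to a closed braid amounts to adding a last strand which encircles all the others once, and this is the factor $(\s_{n+1}\cdots\s_1)(\s_1\cdots\s_{n+1})$.
\end{remark}

\subsection{The link groups}

We prove the following precise form of Theorem \ref{IntroMain}.

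\begin{theorem}\label{Main}
For all $n,m\in\N^*$ there are isomorphisms
\begin{align*}
\textup{(i)}\ \ \B_*^*(n,m)&\cong\LG_*^*(n,m), & \textup{(ii)}\ \ \B_*(n,m)&\cong\LG_*(n,m),\\
\textup{(iii)}\ \ \B^*(n,m)&\cong\LG^*(n,m), & \textup{(iv)}\ \ \ \B(n,m)&\cong\LG(n,m).
\end{align*}
They send each $x_i$ to a meridian of $\Lk(n,m)$, and they send $y$ and $z$, when present, to meridians of $C_*$ and $C^*$. The conjugates of the generators correspond exactly to the meridians, and hence the braid reflections correspond exactly to the non-trivial powers of meridians.
\end{theorem}

Let $F$ be the free group on $(\mu_i)_{i\in\Z}$. Presentation \eqref{Gamma} is the usual presentation of the semidirect product $F\rtimes\Z^2$ in which the basis elements $\delta$ and $z$ of $\Z^2$ shift indices by $n$ and $-m$. We compare this group with each side of (i).

\begin{lemma}\label{Algebra}
There is an isomorphism $\B_*^*(n,m)\to\Gamma(n,m)$ which sends $x_i$ to a conjugate of $\mu_i$, $y$ to $(\mu_n\cdots\mu_1)^{-1}\delta$ and $z$ to $z$.
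\end{lemma}

\begin{proof}
In the free group on $x_1,\dots,x_n,y,z$, put $p_0=1$, $p_i=x_1\cdots x_i$ and
\[
\mu_i=p_ip_{i-1}^{-1}=p_{i-1}x_ip_{i-1}^{-1}\qquad(i\in[n]).
\]
Then $\mu_1,\dots,\mu_n,\delta,z$ is another basis, the inverse substitution being given by $p_i=\mu_i\cdots\mu_1$, $x_i=p_{i-1}^{-1}p_i$ and $y=p_n^{-1}\delta$.

For $i\in[n]$ write $i+m=ln+j$ with $j\in[n]$. Thus $(l,j)$ is $(q,i+r)$ if $i\leq n-r$, and $(q+1,i+r-n)$ otherwise. We have $x_{i+1}\cdots x_ny=p_i^{-1}\delta$. So, given $\delta z=z\delta$, Relations \eqref{Pres2} and \eqref{Pres3} both read
\begin{equation}\label{Uniform}
p_i^{-1}z\delta^lp_j=p_{i-1}^{-1}z\delta^lp_{j-1}.
\end{equation}
Multiplying by $z^{-1}p_i$ on the left and by $p_{j-1}^{-1}\delta^{-l}$ on the right turns this into
\begin{equation}\label{Shift}
\delta^l\mu_j\delta^{-l}=z^{-1}\mu_iz .
\end{equation}
Now adjoin generators $\mu_i$ for $i\in\Z\setminus[n]$, defined by the relations $\mu_{i+n}=\delta\mu_i\delta^{-1}$ $(i\in\Z)$. Then \eqref{Shift} says that $\mu_{i+m}=z^{-1}\mu_iz$ for $i\in[n]$. Conjugating by powers of $\delta$, which commutes with $z$, gives the same relation for all $i\in\Z$. This is Presentation \eqref{Gamma}.
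\end{proof}

\begin{lemma}\label{Topology}
There is an isomorphism $\Gamma(n,m)\to\LG_*^*(n,m)$ which sends $\mu_1,\dots,\mu_n$ to meridians of $\Lk(n,m)$, at least one for each component, $(\mu_n\cdots\mu_1)^{-1}\delta$ to a meridian of $C_*$, and $z$ to a meridian of $C^*$.
\end{lemma}

\begin{proof}
\fbox{The cover.} The map
\[
\R^2\times(-1,1)\longrightarrow S^3\setminus(C_*\cup C^*),\qquad
(s,t,h)\longmapsto\bigl(\sqrt{1-h}\,e^{2\pi\mathrm is},\ \sqrt{1+h}\,e^{2\pi\mathrm it}\bigr)
\]
is a regular covering, whose deck group $\Z^2$ translates $(s,t)$. Put $f=nt-ms$. The preimage of $\Lk(n,m)$ is the union of the parallel lines $\ell_i=\{h=0,\ f=i\}$, $i\in\Z$. Their complement $\widetilde X$ is therefore a $\Z^2$-cover of $X=S^3\setminus\Lk_*^*(n,m)$. It consists of the halves $\{h>0\}$ and $\{h<0\}$, joined along the strips
\[
S_i=\{h=0,\ i<f<i+1\},\qquad i\in\Z .
\]
All these pieces are convex. So the homotopy class of a path in $\widetilde X$ transverse to the strips is determined by its endpoints and the sequence of strips it crosses.

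Choose a base point $o$ in the upper half, vertically above $S_0$. Let $\mu_i$ be the loop at $o$ which goes down through $S_i$ and comes back up through $S_{i-1}$, thus circling $\ell_i$. In the coordinates $(f,h,s)$, the space $\widetilde X$ is the product of the punctured band $\bigl(\R\times(-1,1)\bigr)\setminus\bigl(\Z\times\{0\}\bigr)$ with $\R$. Hence $\pi_1(\widetilde X)$ is the free group $F$ on the $\mu_i$, and the covering gives an exact sequence
\[
1\longrightarrow F\longrightarrow\pi_1(X)\longrightarrow\Z^2\longrightarrow1 .
\]

\noindent\fbox{The action.} Let $\delta$ and $z$ be the projections to $X$ of the segments from $o$ to $o+(0,1,0)$ and to $o+(1,0,0)$. These loops lie on a torus in $X$, so they commute. They map to a basis of $\Z^2$, so they split the sequence. Translation by $(0,1,0)$ preserves $h$ and adds $n$ to $f$. The lift of $\delta\mu_i\delta^{-1}$ therefore goes down through $S_{i+n}$ and up through $S_{i+n-1}$, that is, $\delta\mu_i\delta^{-1}=\mu_{i+n}$. Translation by $(-1,0,0)$ adds $m$ to $f$, so likewise $z^{-1}\mu_iz=\mu_{i+m}$. Thus $\pi_1(X)=\Gamma(n,m)$.

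\smallskip
\noindent\fbox{The meridians.} The loop $\mu_i$ is a meridian of the image of $\ell_i$. Its orientation is the right one because $v^n/u^m$ has argument $2\pi f$ and modulus increasing with $h$, so it turns counterclockwise around $1$ along a small circle representing $\mu_i$. Since $\ell_i$ and $\ell_{i+n}$ have the same image, every component of $\Lk(n,m)$ occurs for some $i\in[n]$. Letting $h$ tend to $1$ shrinks $z$ to a small circle around $C^*$ along which $\arg u$ increases, so $z$ is a meridian of $C^*$.

Finally, the product $\mu_n\cdots\mu_1$ telescopes to the loop going down through $S_n$ and up through $S_0$. So the lift of $(\mu_n\cdots\mu_1)^{-1}\delta$ starts at $o$, goes down through $S_0$, comes up through $S_n$ and ends at $o+(0,1,0)$, which is vertically above $S_n$. We may represent it by a vertical descent to a level $h$ close to $-1$, a unit segment in the $t$ direction, and a vertical ascent. In $X$ this is an arc, then a small circle around $C_*$ along which $\arg v$ increases, then the same arc backwards. It is therefore a meridian of $C_*$.
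\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Composing the isomorphisms of Lemmas \ref{Algebra} and \ref{Topology} gives (i), with the generators sent to meridians as stated. Setting $z=1$ then corresponds to deleting $C^*$ from the link, and setting $y=1$ to deleting $C_*$. This gives (ii), (iii) and (iv). In all four cases every generator is a meridian and every component has a meridian among the generators. So the meridians are exactly the conjugates of the generators.
\end{proof}

\section{Torus necklace groups and circular groups}

In this section we deduce Theorem \ref{IntroCircular} from the semidirect product.

\begin{definition}
The \textbf{circular group} $G(n,m)$ has generators $a_1,\dots,a_n$, indexed modulo $n$, and relations stating that the product $a_{i+1}\cdots a_{i+m}$ does not depend on $i$.
\end{definition}

\begin{theorem}\label{Circular}
Let $d=\gcd(n,m)$, $n=dn'$ and $m=dm'$. Then:
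\begin{enumerate}
\item[(i)] $\LG_*^*(n,m)\cong G(d+2,d+2)$;
\item[(ii)] $\LG_*(n,m)\cong G(d+1,(d+1)m')$;
\item[(iii)] $\LG^*(n,m)\cong G(d+1,(d+1)n')$;
\item[(iv)] $\LG(n,m)\cong G(n,m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\geq0$ and $l\geq1$, and put $\alpha=a_1\cdots a_{k+1}$. The relations of $G(k+1,(k+1)l)$ say that $(a_1\cdots a_i)^{-1}\alpha^l(a_1\cdots a_i)=\alpha^l$ for $i\in[k]$. Replacing the generator $a_{k+1}$ by $\alpha$, we get
\begin{equation}\label{Central}
G(k+1,(k+1)l)\cong\langle\, a_1,\dots,a_k,\alpha\mid \alpha^la_i=a_i\alpha^l,\ i\in[k]\,\rangle .
\end{equation}
For $l=1$ this is $F_k\times\Z$, where $F_k$ is free of rank $k$.

(i) Choose integers $\lambda,\nu$ with $\lambda n'-\nu m'=1$. Then $\tau=\delta^\lambda z^\nu$ and $\Delta=\delta^{m'}z^{n'}$ form a basis of $\Z^2$, and they shift indices by $d$ and $0$ respectively. So $\Gamma(n,m)=(F\rtimes\langle\tau\rangle)\times\langle\Delta\rangle$. The first factor is free on $\mu_1,\dots,\mu_d,\tau$, because its relations $\mu_{i+d}=\tau\mu_i\tau^{-1}$ merely define the other generators. Hence $\Gamma(n,m)\cong F_{d+1}\times\Z$.

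(ii) Setting $z=1$ in \eqref{Gamma} leaves the generators $\delta$ and $\mu_i$ $(i\in\Z/m)$, with relations $\mu_{i+n}=\delta\mu_i\delta^{-1}$. Adding $n$ splits $\Z/m$ into $d$ cycles of length $m'$, represented by $1,\dots,d$. Along the cycle of $i\in[d]$, the first $m'-1$ relations express the other generators in terms of $\mu_i$ and $\delta$, and the last one becomes $\mu_i=\delta^{m'}\mu_i\delta^{-m'}$. What remains is \eqref{Central} with $k=d$ and $l=m'$.

(iii) Exchanging $u$ and $v$ maps $\Lk^*(n,m)$ to $\Lk_*(m,n)$, so (ii) applies.

(iv) Set $y=z=1$ and index the $x_i$ modulo $n$. Then $\delta^lp_j=x_1\cdots x_{ln+j}$, so the defining relations \eqref{Uniform} of $\B(n,m)$ read $x_{i+1}\cdots x_{i+m}=x_i\cdots x_{i+m-1}$ for $i\in[n]$. Thus $\B(n,m)=G(n,m)$, and Theorem \ref{Main}(iv) concludes.
\end{proof}

The last statement, and only this one, relies on two results from the literature.
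\begin{enumerate}
\item[(a)] A link whose group has non-trivial center is, up to orientations and mirror image, a torus necklace or a key-chain link, that is, the closure of a trivial braid on $k\geq0$ strands together with its axis \cite[Theorem 1]{BM}.
\item[(b)] Circular groups are Garside groups, and a non-trivial Garside group has non-trivial center \cite[Example 5 and Proposition 2.6]{DP}.
\end{enumerate}

\begin{corollary}\label{Garside}
Up to isomorphism, the following three families coincide: link groups with non-trivial center, circular groups, and link groups that are Garside.
\end{corollary}

\begin{proof}
The complement of a key-chain link is the product of a circle and a disc with $k$ punctures, so its group is $F_k\times\Z\cong G(k+1,k+1)$. With (a) and Theorem \ref{Circular}, this shows that the first family is contained in the second. The second is contained in the third by Theorem \ref{Circular}(iv) and (b). The third is contained in the first by (b), since a link group is never trivial.
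\end{proof}

\end{document}
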